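\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\begin{document}

\title{Periodic and aperiodic ground states of higher order variational problems on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Leizarowitz, Mizel and Zaslavski, the minimal mean energy of an autonomous scalar Lagrangian of order two is attained by a periodic function. We determine how far this remains true in higher orders. For general Lagrangians it fails in every order $m\geq 3$, and the ground states can carry an arbitrary binary subshift. For Lagrangians invariant under reflection of the line it holds in order three and fails in every order $m\geq 4$. Our main result is that in order four it fails already for a standard Landau energy with constant coefficients and a quartic potential, the Lifshitz--Petrich energy. In a range of parameters we describe its ground states by a rotation number, which depends continuously on the coefficients and is not constant. A periodic minimizer exists if and only if this number is rational.
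\end{abstract}

\section{Statement of the problem and the results}

Let $m\geq2$ and let $L$ be a continuous function on $\R^{m+1}$, convex in its last argument. For a real function $u$ of one variable write $L[u]=L(u,u',\ldots,u^{(m)})$. We call $L$ a {\it Lagrangian of order $m$} if there are $\gamma>1$ and $c,C>0$ such that
\begin{equation}\label{coer}
\int_I L[u]\,dx\geq c\int_I\bigl(|u|+|u^{(m)}|^\gamma\bigr)\,dx-C
\end{equation}
for every interval $I$ with $1\leq |I|\leq 2$ and every $u\in W^{m,1}(I)$. Its {\it minimal mean energy} is
\[
\lambda=\inf_u\,\liminf_{T\to\infty}\frac1T\int_0^TL[u]\,dx .
\]
A {\it periodic minimizer} is a periodic function, possibly constant, whose mean energy equals $\lambda$. The Lagrangian is {\it reversible} if it is unchanged when all derivatives of odd order change sign. The basic reversible examples are the Landau energies
\begin{equation}\label{landau}
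L[u]=\frac12\sum_{j=1}^m a_j\bigl(u^{(j)}\bigr)^2+W(u),\qquad a_m>0,\quad
\lim_{|u|\to\infty}\frac{W(u)}{u^2}=\infty .
\end{equation}

The crystallization problem for a class of Lagrangians asks whether each of them has a periodic minimizer. For $m=2$ it arose in the theory of second order materials (see \cite{CMM}), and there the answer is known.

\begin{theor}\label{LM}
{\rm (Leizarowitz and Mizel \cite{LM}, Zaslavski \cite{Za})} A Lagrangian of order two that satisfies the smoothness, convexity and growth assumptions of these papers has a periodic minimizer.
\end{theor}

This theorem underlies a detailed theory of second order problems; see \cite{CMM,MPT,MZ}, and \cite{Ru} for the constrained Landau--Brazovskii model. Its proof is planar. One cuts the curve $(u,u')$ at a self-intersection, and the resulting loop is again an admissible function. For $m\geq3$ the curve $(u,\ldots,u^{(m-1)})$ need not intersect itself, and the argument gives nothing. To our knowledge the problem has remained undecided for the energies (\ref{landau}) with $m\geq3$, although we have not seen an answer conjectured in print. Incommensurate ground states are classical for the Frenkel--Kontorova chain \cite{AL}, but that chain lies on a periodic substrate, while our energies are invariant under all translations.

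In this paper we find the first order in which Theorem \ref{LM} fails. It is three for general Lagrangians, and four both for reversible Lagrangians and for the class (\ref{landau}). To say what replaces a periodic minimizer we use minimizing measures, as in \cite{Mat}. For $u\in C^{m-1}(\R)$ put $\Phi(u)=\int_0^1L[u]\,dx$, with $\Phi(u)=+\infty$ if $u\notin W^{m,\gamma}(0,1)$.

\begin{defin}
A ground state is a translation invariant Borel probability measure $\mu$ on $C^{m-1}(\R)$ such that $\int\Phi\,d\mu=\lambda$.
\end{defin}

The translates of a periodic minimizer carry a ground state. The following standard facts are proved in the Appendix.

\begin{prop}\label{exist}
Every translation invariant probability measure $\mu$ satisfies $\int\Phi\,d\mu\geq\lambda$, and ground states exist. With respect to a ground state, almost every $u$ is recurrent under integer translations in both directions, and $n^{-1}\int_0^nL[u]\,dx\to\lambda$ as $n\to\infty$ through the integers.
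\end{prop}

Our first result says that reversibility gains one order.

\begin{theor}\label{rev}
Every reversible Lagrangian of order $m\leq3$ has a periodic minimizer. In particular this holds for all energies (\ref{landau}) with $m\leq3$.
\end{theor}

The main result concerns the next order. Put $\cA_q=(D^2+1)(D^2+q^2)$, where $D=d/dx$, and consider
\begin{equation}\label{LP}
L[u]=\frac12(\cA_qu)^2-\eps^2u^2+\alpha u^3+u^4 .
\end{equation}
This is the one-dimensional form of the energy of Lifshitz and Petrich \cite{LP}. It satisfies (\ref{coer}) by the interpolation inequality for intermediate derivatives. It differs from an energy (\ref{landau}) with $m=4$ by the derivative of a quadratic form in $u,u',u'',u'''$. By Proposition \ref{exist}, such a term changes neither $\lambda$ nor the ground states.

\begin{theor}\label{main}
There is $\alpha_0>0$ such that for every $\alpha\in(0,\alpha_0)$ and all sufficiently small $\eps>0$ there is a continuous function
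\[
\rho: I_\alpha=[2+\alpha/5,\,2+\alpha/4]\to\R,\qquad |\rho(q)-q|\leq C(\alpha)\,\eps,
\]
for which the following holds for the Lagrangian (\ref{LP}) with any $q\in I_\alpha$.
\begin{enumerate}
\item With respect to any ground state, almost every $u$ has the form
\[
u(x)=\eps\bigl(r_1(x)\cos\theta_1(x)+r_2(x)\cos\theta_2(x)\bigr),
\]
where $\theta_1'=1+O(\eps)$ and $\theta_2-\rho(q)\theta_1$ is bounded. As $\eps\to0$, the functions $r_j$ tend uniformly to positive constants $r_j^*(\alpha,q)$.
\item If $\rho(q)$ is rational, every ground state is concentrated on periodic minimizers.
\item If $\rho(q)$ is irrational, the ground state is unique and there is no periodic minimizer.
\end{enumerate}
In particular, the set of $q\in I_\alpha$ for which (\ref{LP}) has no periodic minimizer has the cardinality of the continuum.
\end{theor}

\begin{remark}{\rm
It is not enough that the quadratic part prefers two incommensurate wave numbers. For fixed $\theta_2-\theta_1$, the function $r_1\cos\theta_1+r_2\cos\theta_2$ is a single harmonic in $\theta_1$. Hence the average of any potential $W(u)$ over two independent waves is at least its infimum over single waves. In (\ref{LP}) two waves win through a second order effect of the cubic term near the resonance $q=2$. Even then, the waves can adjust their wave numbers, and we must show that they do not always lock into a rational ratio.} $\Box$
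\end{remark}

Theorem \ref{main} is proved in section 2, in three stages. First we write the problem as a linear system with one control and normalize the Lagrangian modulo total derivatives. Then we show that ground states stay near a two-dimensional torus in the eight-dimensional phase space. Finally we prove that they lie on a Lipschitz graph over this torus, which restores a planar argument. We adapt the action potential of Ma\~n\'e \cite{Man2} and the graph theorem of Mather \cite{Mat}. The idea of combining a graph theorem with normal hyperbolicity, so as to obtain a graph over fewer variables, is taken from work on Arnold diffusion \cite{BKZ}. These results concern Hamiltonians that are strictly convex in the momenta. Ours has fiberwise Hessian of rank one, so we prove what we need directly. We make no claim about the Lebesgue measure of the set where $\rho$ is irrational.

If $L$ need not have the form (\ref{landau}), much simpler constructions are available, and they complete the picture in all orders.

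\begin{theor}\label{flex}
\begin{enumerate}
\item Let $m\geq3$ and let $\Sigma\subset\{0,1\}^{\mathbb Z}$ be nonempty, closed and shift invariant. There are a smooth Lagrangian of order $m$ and a compact translation invariant set $K\subset C^{m-1}(\R)$ such that the translation flow on $K$ is a suspension of $\Sigma$ with a continuous roof function, and the ground states are exactly the invariant probability measures on $K$. If $\Sigma$ has no periodic point, there is no periodic minimizer.
\item For every $m\geq4$ there is a reversible polynomial Lagrangian of order $m$ without a periodic minimizer.
\end{enumerate}
\end{theor}

Theorems \ref{rev} and \ref{flex} are proved in sections 3 and 4.

\section{Proof of Theorem \ref{main}}

Throughout, $\alpha$ is small and $q\in I_\alpha$, so that $\kappa=\alpha/(q-2)\in[4,5]$. We regard $\C^2$ as a real space with the Euclidean product $\langle\cdot,\cdot\rangle$.

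\medskip
{\bf Step 1. Normalization of the Lagrangian.} Put $\omega_1=1$, $\omega_2=q$, $v=\cA_qu$, and
\[
u_1=\frac{u''+q^2u}{q^2-1},\qquad u_2=-\frac{u''+u}{q^2-1},\qquad z_j=u_j-\frac{i\,u_j'}{\omega_j}.
\]
Then $z=(z_1,z_2)$ is obtained from $(u,u',u'',u''')$ by a linear isomorphism, $u={\rm Re}(z_1+z_2)$, and
\begin{equation}\label{sys}
z'=\Lambda z+vb,\qquad \Lambda z=(iz_1,iqz_2),\qquad b=(ib_1,ib_2),
\end{equation}
where $b_1=-1/(q^2-1)$ and $b_2=1/(q(q^2-1))$. Functions $u\in W^{4,2}_{\rm loc}$ correspond bijectively to trajectories of (\ref{sys}) with $v\in L^2_{\rm loc}$. Along them any function $f(z)$ satisfies $f'=\partial_\Lambda f+v\,\partial_bf$, where $\partial_\Lambda$ and $\partial_b$ are the derivatives along the fields $\Lambda z$ and $b$.

Let $\overline f$ denote the average of $f$ over independent rotations of $z_1$ and $z_2$. A monomial of degree $d\leq4$ in the $z_j$ and their conjugates is an eigenfunction of $\partial_\Lambda$. Its eigenvalue is $i(n_1+n_2q)$, where $|n_1|+|n_2|\leq d$ and $n_1+n_2\equiv d \pmod 2$. For $(n_1,n_2)\neq0$ the eigenvalue has modulus at least $1/2$, except for $\pm(2,-1)$. This exception occurs only in degree three, and the modulus is then $q-2$.

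Hence there is a cubic form $S_3$ with $\partial_\Lambda S_3=-\alpha u^3$. Put $Q=\partial_bS_3$, so that
\begin{equation}\label{cubic}
\alpha u^3+S_3'=vQ(z).
\end{equation}
The exceptional part of $u^3$ is $\frac34{\rm Re}(z_1^2\bar z_2)$. Since $b_1=-\frac13+O(\alpha)$ and $b_2=\frac16+O(\alpha)$, we have, up to errors $O(\alpha)$ in the coefficients,
\[
S_3=\frac{3\kappa}4{\rm Im}(z_1^2\bar z_2),\qquad
Q=-\frac\kappa2{\rm Re}(z_1\bar z_2)-\frac\kappa8{\rm Re}(z_1^2).
\]
Also $\overline{u^4}=\frac38(|z_1|^4+4|z_1|^2|z_2|^2+|z_2|^4)$. Therefore
\[
N:=\overline{u^4-\tfrac12Q^2}=g_{11}|z_1|^4+2g_{12}|z_1|^2|z_2|^2+g_{22}|z_2|^4,
\]
where
\[
g_{11}=\frac38-\frac{\kappa^2}{256}+O(\alpha),\quad
g_{12}=\frac34-\frac{\kappa^2}{32}+O(\alpha),\quad
g_{22}=\frac38+O(\alpha).
\]
For $4\leq\kappa\leq5$ and small $\alpha$ this gives
\begin{equation}\label{gap}
\min(g_{11},g_{22})-|g_{12}|\geq\frac1{50},\qquad\hbox{and so}\qquad N\geq\frac{|z|^4}{100}.
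\end{equation}

The next lemma will exclude competitors of large amplitude. Put $\Xi(z)=|z|^4/(1+|z|^2)$.

\begin{lemma}\label{lyap}
There are $\alpha_0,c>0$ such that for $\alpha<\alpha_0$ and $q\in I_\alpha$ there is a smooth function $S(z)$ with
\[
\tfrac12v^2+\alpha u^3+u^4+S'\geq c\,\bigl(v^2+\Xi(z)\bigr)\qquad\hbox{for all }z,v.
\]
Moreover $S=S_3+O(|z|^4)$ near $0$, uniformly in $q$.
\end{lemma}

{\bf Proof.} Choose quartic forms $S_4$, $T_4$ of zero average such that
\[
\partial_\Lambda S_4=N-u^4+\tfrac12Q^2,\qquad \partial_\Lambda T_4=\overline{u^4}-u^4 .
\]
The coefficients of $S_3$, $Q$, $S_4$, $T_4$ are bounded independently of $\alpha$ and $q$. Given $\eta\in(0,1)$, take a logarithmic cutoff $\chi(|z|)\in[0,1]$ which vanishes for $|z|\geq\eta$, equals $1$ near $0$, and satisfies $|z||\nabla\chi|\leq\eta$. For $s>0$ set
\[
S=\chi\,(S_3+S_4)+s\,\frac{T_4}{1+|z|^2}.
\]
Since $\partial_\Lambda|z|^2=0$, the left side of the required inequality equals
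\[
\tfrac12v^2+v(\chi Q+E)+\chi\bigl(N+\tfrac12Q^2\bigr)+(1-\chi)(\alpha u^3+u^4)
+s\,\frac{\overline{u^4}-u^4}{1+|z|^2},
\]
where
\[
E=\chi\,\partial_bS_4+(S_3+S_4)\,\partial_b\chi+s\,\partial_b\frac{T_4}{1+|z|^2},
\qquad E^2\leq C(\eta^2+s^2)\,\Xi .
\]
By (\ref{gap}) we can fix $\tau,c_1\in(0,\frac12)$ such that $N+\frac12Q^2-Q^2/(2-4\tau)\geq c_1u^4$. We use the inequalities
\[
(\tfrac12-\tau)v^2+v\chi Q\geq-\frac{\chi Q^2}{2-4\tau},\qquad
\tau v^2+vE\geq\frac\tau2v^2-\frac{E^2}{2\tau},
\]
together with $\alpha u^3+u^4\geq\frac12u^4-\alpha^4$ and $\overline{u^4}\geq\frac38|z|^4$. They give the lower bound
\[
\frac\tau2v^2+(c_1-s)u^4+\Bigl(\frac{3s}8-C(\eta^2+s^2)\Bigr)\Xi-\alpha^4(1-\chi).
\]
Choose $s<c_1$ and then $\eta$ so small that the coefficient of $\Xi$ is at least $s/4$. Since $\Xi$ is bounded away from zero on the support of $1-\chi$, we have $\alpha^4(1-\chi)\leq s\,\Xi/8$ for small $\alpha$. $\Box$

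\medskip
{\bf Step 2. Calibrated trajectories.} From now on $\alpha$ is fixed and $\eps$ is small. Constants may depend on $\alpha$, but not on $\eps$ or $q$. Put
\[
t=\eps x,\quad Z=z/\eps,\quad U=u/\eps,\quad w=v/\eps^2,\quad \ell=\lambda/\eps^4 .
\]
A dot denotes $d/dt$. By (\ref{sys}) and (\ref{cubic}),
\begin{equation}\label{scaled}
\dot Z=\eps^{-1}\Lambda Z+wb,\qquad
\cL:=\eps^{-4}(L+S_3')=\tfrac12w^2+wQ(Z)-U^2+U^4 .
\end{equation}
We also use $\cL^\sharp:=\eps^{-4}(L+S')=\cL+\frac d{dt}\sigma(Z)$, where $\sigma(Z)=\eps^{-3}(S-S_3)(\eps Z)$ is $O(\eps)$ on bounded sets. By Lemma \ref{lyap},
\[
\cL^\sharp\geq cw^2+\frac{c|Z|^4}{1+\eps^2|Z|^2}-2|Z|^2 .
\]
So there is a constant $R$ such that
\begin{equation}\label{sharp}
\cL^\sharp\geq cw^2-C\ \hbox{ everywhere},\qquad \cL^\sharp\geq cw^2+1\ \hbox{ for }|Z|\geq R .
\end{equation}
By Proposition \ref{exist}, for almost every trajectory of a ground state the mean of $\cL^\sharp$ tends to $\ell$ along a sequence of recurrence times. Thus $\ell\geq-C$. The competitor $u=0$ gives $\ell\leq0$. It follows that almost every trajectory enters the ball $|Z|<R$, and by recurrence it does so at arbitrarily large positive and negative times.

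Put $\cR_t=e^{t\Lambda/\eps}$. Since $\omega_1\neq\omega_2$, the controllability Gramian
\[
\xi\mapsto\int_0^1\langle\cR_{-t}b,\xi\rangle\,\cR_{-t}b\,dt
\]
tends to the invertible map $\xi\mapsto(b_1^2\xi_1/2,\,b_2^2\xi_2/2)$ as $\eps\to0$. Consequently:

\smallskip
(S) {\it The linear system in (\ref{scaled}) can be steered in unit time from $0$ to any $\zeta$, and from $\zeta$ to $0$, with control and trajectory linear in $\zeta$ and bounded by $C|\zeta|$.}

\smallskip
Let $\psi(\zeta)$ be the infimum of $\int_0^T(\cL-\ell)\,dt$ over all $T>0$ and all trajectories from $0$ to $\zeta$. A closed trajectory defines a periodic function $u$, so on it this integral is nonnegative. Together with (S), this shows that $\psi$ is bounded on bounded sets, uniformly in $\eps$ and $q$. It is upper semicontinuous, because the endpoint of any trajectory can be moved by a linear variation of the control. By concatenation, every trajectory satisfies
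\begin{equation}\label{dom}
d(t_0,t_1):=\int_{t_0}^{t_1}(\cL-\ell)\,dt-\psi(Z(t_1))+\psi(Z(t_0))\geq0\qquad(t_0<t_1).
\end{equation}

Let $\cG$ be the set of trajectories defined on $\R$ for which $d\equiv0$ and which enter the ball $|Z|<R$ at arbitrarily large positive and negative times. This set is translation invariant, and {\it every ground state is concentrated on $\cG$.} Indeed, $d$ is additive, and almost surely $d(0,\eps n)/n\to0$ along recurrence times $n$. By the ergodic theorem the nonnegative function $d(0,\eps)$ vanishes almost surely. By invariance, $d\equiv0$ almost surely.

\begin{lemma}\label{bounds}
Every trajectory in $\cG$ lifts uniquely to a solution $(Z,p)$ of the Hamiltonian system with
\[
H=\eps^{-1}\langle p,\Lambda Z\rangle+H_1,\qquad
H_1=\tfrac12\bigl(\langle p,b\rangle-Q(Z)\bigr)^2+U^2-U^4,
\]
such that $w=\langle p,b\rangle-Q(Z)$. One has $|Z|+|p|\leq C$. Any two points of such lifts satisfy
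\begin{equation}\label{lip}
|p^1-p^2|\leq C|Z^1-Z^2| .
\end{equation}
\end{lemma}

{\bf Proof.} Each component of the set $\{t:|Z(t)|>R\}$ is a bounded interval. The integral of $\cL^\sharp-\ell$ over it is the increment of $\psi+\sigma$ between two points of the sphere $|Z|=R$, so it is at most $C$. By (\ref{sharp}), both the length of the interval and the integral of $w^2$ over it are bounded. As $\frac d{dt}|Z|\leq|b||w|$, we get $|Z|\leq C$. The same argument now bounds $\int w^2dt$ on every interval of unit length.

By (\ref{dom}), the trajectory minimizes $\int\cL\,dt$ with fixed endpoints on each interval. The endpoint map is affine and onto. The Lagrange multiplier rule therefore gives $p$ with
\[
\langle p,b\rangle=\partial_w\cL,\qquad \dot p=\eps^{-1}\Lambda p+\nabla_Z\cL ,
\]
which is the stated Hamiltonian system. For every solution $(\delta Z,\delta w)$ of the linear system we have
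\begin{equation}\label{first}
\frac d{dt}\langle p,\delta Z\rangle=d\cL(\delta Z,\delta w).
\end{equation}
Integrating (\ref{first}) for the variations given by (S) shows that $p$ is unique and bounded. Hence $w$ is bounded too.

Let $|\zeta|\leq1$. Add to the trajectory the variation from $0$ to $\zeta$ on $[-1,0]$ and apply (\ref{dom}). Then do the same with the variation from $\zeta$ to $0$ on $[0,1]$. By (\ref{first}) and Taylor's formula, the two inequalities give
\[
\bigl|\psi(Z(0)+\zeta)-\psi(Z(0))-\langle p(0),\zeta\rangle\bigr|\leq C|\zeta|^2 .
\]
Suppose that $|Z^1-Z^2|\leq1/2$ and $|\zeta|\leq1/2$. Expanding $\psi(Z^1+\zeta)-\psi(Z^1)$ at both base points, we obtain
\[
|\langle p^1-p^2,\zeta\rangle|\leq C\bigl(|\zeta|^2+|Z^1-Z^2|^2\bigr).
\]
This implies (\ref{lip}). For more distant points (\ref{lip}) follows from the bound on $p$. $\Box$

\medskip
{\bf Step 3. Localization near a torus.} In the rotating variables $(Y,\Pi)=(\cR_{-t}Z,\cR_{-t}p)$ the Hamiltonian is $H_1(\cR_tY,\cR_t\Pi)$. It is a finite sum of polynomials multiplied by $e^{i(n_1+n_2q)t/\eps}$, and $|n_1+n_2q|\geq\alpha/5$ for $(n_1,n_2)\neq0$. The cubic term $\langle p,b\rangle Q$ has zero average, so the non-oscillating part is
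\[
\overline H=\frac14\sum_jb_j^2|\Pi_j|^2-V(Y),\qquad V(Y)=N(Y)-\tfrac12|Y|^2 .
\]
Integrate the oscillating terms by parts and apply Gronwall's inequality, both to the equations and to their variational equations. This gives the usual averaging statement:

\smallskip
(A) {\it On bounded time intervals, along solutions that stay in a fixed bounded set, the flow in the rotating variables is $O(\eps)$-close to the flow of $\overline H$, together with its first derivatives in the initial data.}

\smallskip
By (\ref{gap}), $V$ is a strictly convex quadratic polynomial in $(|Y_1|^2,|Y_2|^2)$. Its minimum point is a positive multiple of $(g_{22}-g_{12},\,g_{11}-g_{12})$, and both entries are positive. Thus $V$ attains its minimum $V_*$ exactly on a torus
\[
\mathbb T=\{|Y_1|=r_1^*,\ |Y_2|=r_2^*\},\qquad r_j^*>0,
\]
and its Hessian in the two radii is positive definite there.

\begin{lemma}\label{local}
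The distance from $(Z(t),p(t))$ to $\mathbb T\times\{0\}$ tends to zero as $\eps\to0$, uniformly in $t$, in $q$, and over trajectories in $\cG$.
\end{lemma}

{\bf Proof.} Take sequences $\eps_n\to0$, $q_n\to q$, and trajectories $Z_n$ in the corresponding sets $\cG$. Pass to a subsequence such that $\ell_n\to\ell_\infty$ and, by (A), $(Y_n,\Pi_n)$ converges locally uniformly to a bounded solution $(Y,\Pi)$ of the averaged system. By translation invariance it suffices to show that this solution lies in $\mathbb T\times\{0\}$.

Since
\begin{equation}\label{square}
\cL=\tfrac12(w+Q)^2+U^4-\tfrac12Q^2-U^2
\end{equation}
and $w+Q=\langle p,b\rangle$, the integrals of $\cL$ over bounded intervals converge to those of
\[
k(t)=\frac14\sum_jb_j^2|\Pi_j|^2+V(Y)\geq V_* .
\]
As $d\equiv0$ and $\psi$ is bounded, $\int_{t_0}^{t_1}(k-\ell_\infty)\,dt\leq C$ for all $t_0<t_1$. Hence $\ell_\infty\geq V_*$.

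Next we construct competitors. Given a piecewise smooth path $y:[0,T]\to\C^2$, put $\xi_j=2\dot y_j/b_j^2$, start from $y(0)$, and use the control
\[
w=\langle\cR_t\xi,b\rangle-Q(\cR_ty).
\]
In the rotating variables the velocity is $w\,\cR_{-t}b$, whose non-oscillating part is $\dot y$. So the trajectory converges uniformly to $y$. By (\ref{square}), its action converges to
\[
\int_0^T\Bigl(\sum_j\frac{|\dot y_j|^2}{b_j^2}+V(y)\Bigr)dt .
\]
If $T\geq1$, then by (S) its endpoints can be changed by $o(1)$ without changing this limit.

For a constant path in $\mathbb T$, inequality (\ref{dom}) gives $T(V_*-\ell_\infty)\geq-C$ for all $T$. Therefore $\ell_\infty=V_*$, and the nonnegative function $k-V_*$ is integrable on $\R$.

Fix $t_0<t_1$ and $T\geq3$, and let $\delta_i$ be the distance from $Y(t_i)$ to $\mathbb T$. Along a subsequence, $Z_n(t_0)$ and $\cR_{-T}Z_n(t_1)$ converge to points at distances $\delta_0$ and $\delta_1$ from $\mathbb T$. Join these points by a path that moves straight to $\mathbb T$ in unit time, moves along $\mathbb T$ for time $T-2$, and moves straight to the endpoint in unit time. The corresponding competitors join $Z_n(t_0)$ to $Z_n(t_1)$. By (\ref{dom}),
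\[
\int_{t_0}^{t_1}(k-V_*)\,dt=\lim_n\bigl(\psi_n(Z_n(t_1))-\psi_n(Z_n(t_0))\bigr)
\leq C\bigl(\delta_0^2+\delta_1^2+T^{-1}\bigr).
\]
Let $T\to\infty$. By integrability of $k-V_*$, we can then let $t_0\to-\infty$ and $t_1\to\infty$ in such a way that $\delta_0,\delta_1\to0$. Thus $k\equiv V_*$, as required. $\Box$

\medskip
{\bf Step 4. The graph property.} By Lemma \ref{local} we can write $Z_j=r_je^{i\theta_j}$ on $\cG$. Let $J$ and $P$ be the momenta conjugate to $\theta$ and $r$.

\begin{lemma}\label{graph}
For small $\eps$, the union of the lifts of all trajectories in $\cG$ is a Lipschitz graph over a subset of the torus with coordinates $(\theta_1,\theta_2)$.
\end{lemma}

{\bf Proof.} In polar coordinates
\[
\overline H=\frac14\sum_jb_j^2\Bigl(P_j^2+\frac{J_j^2}{r_j^2}\Bigr)-V(r).
\]
The derivative of its time-one map is the same at all points of $\mathbb T\times\{0\}$, and it is block diagonal. The block $A$ acting on $(\theta,J)$ is a shear, so $\|A^n\|\leq C(1+|n|)$ for $n\in\mathbb Z$. The block $B$ acting on $(r,P)$ is hyperbolic, because the Hessian of $V(r)$ is positive definite. Fix $\beta>0$, independent of $q$, such that the Green function of the recursion $h_{n+1}=Bh_n$ is bounded by $Ce^{-2\beta|n|}$.

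The time-one map of $H$ is the time-one map in the rotating variables followed by a translation in $\theta$. Let $\eta>0$. By (A), for small $\eps$ its derivative differs from $A\oplus B$ by at most $\eta$ on a fixed neighborhood of $\mathbb T\times\{0\}$. We lift $\theta$ to $\R^2$ and take this neighborhood convex. By Lemma \ref{local}, it contains all our solutions if $\eps$ is small.

Take two of them. Let $c_n$ and $h_n$ be the differences of their $(\theta,J)$- and $(r,P)$-coordinates at time $n\in\mathbb Z$. These sequences grow at most linearly, and
\[
|c_{n+1}-Ac_n|+|h_{n+1}-Bh_n|\leq C\eta\,(|c_n|+|h_n|).
\]
Use the norm $\|c\|=\sup_ne^{-\beta|n|}|c_n|$. Variation of constants from $n=0$ for $c$, and convolution with the Green function for $h$, give
\[
\|c\|\leq C|c_0|+C\eta(\|c\|+\|h\|),\qquad \|h\|\leq C\eta(\|c\|+\|h\|).
\]
No homogeneous term appears for $h$, since every nonzero homogeneous solution grows exponentially in one direction. For small $\eta$ we obtain $|h_0|\leq C\eta|c_0|$.

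Write $\Delta$ for differences at time $0$. We have proved
\[
|\Delta r|+|\Delta P|\leq C\eta\,(|\Delta\theta|+|\Delta J|).
\]
On the other hand, (\ref{lip}) gives $|\Delta J|\leq C(|\Delta\theta|+|\Delta r|)$. The constants do not depend on $\eta$ or $\eps$. For small $\eta$ the two inequalities yield $|\Delta r|+|\Delta P|+|\Delta J|\leq C|\Delta\theta|$. $\Box$

\medskip
{\bf Step 5. The rotation number.} Return to the variable $x$. By (\ref{sys}), on $\cG$ we have
\[
\theta_j'=\omega_j+\eps\,b_j\,w\,r_j^{-1}\cos\theta_j=\omega_j+O(\eps).
\]
By Lemma \ref{graph}, the right side is a Lipschitz function of $\theta$ on a subset of the torus. Extend it to a Lipschitz vector field on the whole torus, still equal to $(1,q)+O(\eps)$. The map $u\mapsto\theta(0)$ is injective on $\cG$ and conjugates translations to the flow of this field.

The circle $\theta_1=0$ is a global section, and the return map is an orientation preserving homeomorphism. We apply Poincar\'e's theory of such maps (see \cite[Chapter 11]{KH}). There is a number $\rho=\rho(q)$ such that $\theta_2-\rho\theta_1$ is bounded on every orbit. If $\rho$ is rational, every recurrent orbit is periodic. If $\rho$ is irrational, there is no periodic orbit and there is exactly one invariant probability measure. Since ground states are concentrated on $\cG$, these facts, Proposition \ref{exist} and Lemma \ref{local} give assertions 1--3. Clearly $\rho(q)=q+O(\eps)$.

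It remains to prove that $\rho$ is continuous for fixed $\eps$. For every ground state $\mu$,
\begin{equation}\label{rho}
\rho(q)=\int\theta_2'(0)\,d\mu\Big/\int\theta_1'(0)\,d\mu .
\end{equation}
Let $q_n\to q$, and let $\mu_n$ and $\mu$ be ground states for $q_n$ and $q$. By Lemma \ref{bounds} and Hamilton's equations, all these measures are carried by one compact subset of $C^\infty(\R)$. Any weak limit point $\mu_\infty$ of $\mu_n$ is invariant, and along the corresponding subsequence
\[
\int\Phi_q\,d\mu_\infty=\lim\int\Phi_{q_n}\,d\mu_n\leq\lim\int\Phi_{q_n}\,d\mu=\lambda(q).
\]
So $\mu_\infty$ is a ground state for $q$. The radii $r_j$ are bounded away from zero, so the integrands in (\ref{rho}) are continuous in $(u,q)$ near the supports. Hence $\rho(q_n)\to\rho(q)$.

For small $\eps$, the values of $\rho$ at the two ends of $I_\alpha$ are different. So $\rho$ takes every irrational value in an interval. This finishes the proof of Theorem \ref{main}. $\Box$

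\section{Proof of Theorem \ref{rev}}

We use even reflection, which is familiar from second order problems (see \cite{MPT}). Suppose that there is no periodic minimizer. Let $u$ have locally finite energy, and let $a<b$ be zeros of $u'$. Reflect $u|_{[a,b]}$ evenly in both endpoints to obtain a function of period $2(b-a)$. It belongs to $W^{m,\gamma}_{\rm loc}$, because $u'$ is the only derivative of odd order below $m$. By reversibility, its mean energy is that of $u$ on $[a,b]$. Therefore
\begin{equation}\label{excess}
e(a,b):=\int_a^b(L[u]-\lambda)\,dx>0\qquad\hbox{whenever } a<b,\ u'(a)=u'(b)=0 .
\end{equation}

Let $\mu$ be a ground state. Almost every $u$ is nonconstant, since a constant with mean energy $\lambda$ is a periodic minimizer. A recurrent function that is monotone on a half-line is constant. Thus almost surely $u'$ has arbitrarily large zeros.

Let $a(u)$ be the first zero of $u'$ in $[0,\infty)$, and $b(u)$ its first zero in $[a(u)+1,\infty)$. By (\ref{excess}), there are an integer $M$ and $\eta>0$ such that the set
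\[
\mathcal E=\{u:\ b(u)\leq M,\ \ e(a(u),b(u))\geq\eta\}
\]
has positive measure. By the ergodic theorem, for almost every $u\in\mathcal E$ the integers $k\geq0$ with $u(\cdot+kM)\in\mathcal E$ have positive density. Fix such a $u$ that also satisfies the conclusions of Proposition \ref{exist}. Additivity of $e$ and (\ref{excess}) give a constant $c>0$ such that $e(a(u),\xi)\geq c\,\xi$ for all large zeros $\xi$ of $u'$.

Now put $n=\lfloor\xi\rfloor+2$ and apply (\ref{coer}) to $[\xi,n]$. We get
\[
e(a(u),\xi)\leq\int_0^n(L[u]-\lambda)\,dx+C(u)=o(\xi),
\]
which is a contradiction. $\Box$

\section{Proof of Theorem \ref{flex}}

For the first part we construct a scalar equation of order three with a horseshoe. Then we make a chosen invariant set minimizing, by a device of Ma\~n\'e \cite{Man1}.

\medskip
{\bf Step 1.} For a large constant $R$ put $y=(u'^2+u^2-R^2)/2$. Consider the equation
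\begin{equation}\label{jerk}
u'''=-u'+u'\,\chi(u')\,g(u,y),
\end{equation}
where $\chi$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$, and $g$ is supported in $-1<u<2$. Where $u'\geq1$ we can take $u$ as the independent variable, and (\ref{jerk}) becomes $d^2y/du^2=g(u,y)$.

For $g=0$ the solutions are $u=c+r\sin(x-x_0)$. Along each of them $y$ is an affine function of $u$, and we label the orbit by the values $(a,b)$ of this function at $u=0$ and $u=1$. If $(a,b)$ lies in a given bounded set and $R$ is large, the orbit crosses the slab $-1\leq u\leq2$ twice in each period, once with $u'>1$ and once with $u'<0$. So $(a,b)$ are coordinates on the section $u=-1$, $u'>1$.

Now take
\[
g(u,y)=\delta_h(u)\,(10-y^2-2y)-\delta_h(u-1)\,y,
\]
where $\delta_h\geq0$ is a mollifier supported in $[-h,h]$. As $h\to0$, the return map to the section converges in $C^1$, on the given bounded set, to the composition of two jumps of the slope $dy/du$:
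\[
(a,b)\mapsto(a+\tilde b,\ \tilde b),\qquad \tilde b=b+10-a^2-2a .
\]
Its orbits satisfy $a_{n+1}=10-a_n^2-a_{n-1}$. By Devaney and Nitecki \cite{DN}, the H\'enon map $a_{n+1}=A-a_n^2-a_{n-1}$ with $A>5+2\sqrt5$ has a compact hyperbolic set on which it is conjugate to the full shift on two symbols. Such a set persists under $C^1$-small perturbations \cite[Chapter 18]{KH}. Choose the bounded set to contain a neighborhood of it, then $R$ large and $h$ small. The return map of (\ref{jerk}) then has an invariant set conjugate to the full shift.

\medskip
{\bf Step 2.} Let $K_0\subset\R^3$ be the compact union of the orbits $(u,u',u'')$ coded by $\Sigma$, and let $K$ be the set of the corresponding solutions $u$. Choose a smooth compactly supported function $f_3$ on $\R^3$ that equals the right side of (\ref{jerk}) near $K_0$. Define $f_{j+1}$ as the derivative of $f_j$ along the vector field of the equation $u'''=f_3$. Let $W\geq0$ be a smooth function on $\R^3$ that vanishes exactly on $K_0$ and equals the squared norm near infinity. Put
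\[
L[u]=\sum_{j=3}^m\bigl(u^{(j)}-f_j(u,u',u'')\bigr)^2+W(u,u',u'').
\]
All $f_j$ are bounded, so (\ref{coer}) holds. We have $L\geq0$, and $L[u]\equiv0$ if and only if $u\in K$. Hence $\lambda=0$, and the ground states are exactly the invariant probability measures on $K$. This proves the first part.

\medskip
{\bf Step 3.} For the second part take an irrational $q>1$, define $z_1$ and $z_2$ as in section 2, and put
\[
L[u]=\sum_{j=0}^{m-4}\bigl(D^j\cA_qu\bigr)^2+\bigl(|z_1|^2-1\bigr)^2+\bigl(|z_2|^2-1\bigr)^2 .
\]
Reflection of the line conjugates $z_1$ and $z_2$, so $L$ is reversible. The quantities $z_1$, $z_2$ and $D^j\cA_qu$ are linear coordinates on the space of $m$-jets, so (\ref{coer}) holds. Again $\lambda=0$. The functions with $L[u]\equiv0$ are $\cos(x+\varphi_1)+\cos(qx+\varphi_2)$, and none of them is periodic. $\Box$

\section{Appendix}

Here we prove Proposition \ref{exist}. The space $C^{m-1}(\R)$ carries the topology of locally uniform convergence of the derivatives of order less than $m$. By (\ref{coer}), $\lambda$ is finite and $\Phi$ is bounded below. The sublevel sets of $\Phi$ are bounded in $W^{m,\gamma}(0,1)$, hence precompact in $C^{m-1}[0,1]$. By convexity and Tonelli's semicontinuity theorem, $\Phi$ is lower semicontinuous.

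Let $\mu$ be invariant with $\int\Phi\,d\mu<\infty$. By the ergodic theorem, $n^{-1}\int_0^nL[u]\,dx$ converges almost surely, and the mean of the limit is $\int\Phi\,d\mu$. The limit is at least $\lambda$, by the definition of $\lambda$. So $\int\Phi\,d\mu\geq\lambda$, and for a ground state the limit equals $\lambda$ almost surely. Recurrence follows from Poincar\'e's theorem.

To prove existence, choose $u_k$ and $T_k\to\infty$ with $T_k^{-1}\int_0^{T_k}L[u_k]\,dx\to\lambda$, and extend each $u_k$ to an element of $C^{m-1}(\R)$. Put $n_k=\lfloor T_k\rfloor-3$, and let $\mu_k$ be the distribution of $u_k(\cdot+s)$ for $s$ uniform in $[1,n_k+1]$. Applying (\ref{coer}) to the omitted end intervals, we obtain
\[
\int\Phi\,d\mu_k=\frac1{n_k}\int_1^2\int_s^{s+n_k}L[u_k]\,dx\,ds
\leq\frac1{n_k}\Bigl(\int_0^{T_k}L[u_k]\,dx+C\Bigr)\to\lambda .
\]
A fixed translation changes $\mu_k$ by $O(1/n_k)$ in total variation. These two facts and the precompactness of the sublevel sets show that the sequence $\mu_k$ is tight and that its limit points are invariant. By lower semicontinuity they satisfy $\int\Phi\,d\mu\leq\lambda$, so they are ground states. $\Box$

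\begin{thebibliography}{99}

\bibitem{AL} S. Aubry, P. Y. Le Daeron, The discrete Frenkel--Kontorova model and its extensions I, Physica D 8 (1983), 381--422.

\bibitem{BKZ} P. Bernard, V. Kaloshin, K. Zhang, Arnold diffusion in arbitrary degrees of freedom and normally hyperbolic invariant cylinders, Acta Math. 217 (2016), 1--79.

\bibitem{CMM} B. D. Coleman, M. Marcus, V. J. Mizel, On the thermodynamics of periodic phases, Arch. Rational Mech. Anal. 117 (1992), 321--347.

\bibitem{DN} R. Devaney, Z. Nitecki, Shift automorphisms in the H\'enon mapping, Comm. Math. Phys. 67 (1979), 137--146.

\bibitem{KH} A. Katok, B. Hasselblatt, Introduction to the Modern Theory of Dynamical Systems, Cambridge University Press, 1995.

\bibitem{LM} A. Leizarowitz, V. J. Mizel, One dimensional infinite-horizon variational problems arising in continuum mechanics, Arch. Rational Mech. Anal. 106 (1989), 161--194.

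\bibitem{LP} R. Lifshitz, D. M. Petrich, Theoretical model for Faraday waves with multiple-frequency forcing, Phys. Rev. Lett. 79 (1997), 1261--1264.

\bibitem{Man1} R. Ma\~n\'e, On the minimizing measures of Lagrangian dynamical systems, Nonlinearity 5 (1992), 623--638.

\bibitem{Man2} R. Ma\~n\'e, Lagrangian flows: the dynamics of globally minimizing orbits, Bol. Soc. Brasil. Mat. 28 (1997), 141--153.

\bibitem{MZ} M. Marcus, A. J. Zaslavski, The structure of extremals of a class of second order variational problems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 593--629.

\bibitem{Mat} J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, Math. Z. 207 (1991), 169--207.

\bibitem{MPT} V. J. Mizel, L. A. Peletier, W. C. Troy, Periodic phases in second-order materials, Arch. Rational Mech. Anal. 145 (1998), 343--382.

\bibitem{Ru} Y. Ruan, Nontrivial periodic minimizer for Landau--Brazovskii model with constraint, arXiv:1603.06181.

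\bibitem{Za} A. J. Zaslavski, The existence of periodic minimal energy configurations for one-dimensional infinite horizon variational problems arising in continuum mechanics, J. Math. Anal. Appl. 194 (1995), 459--476.

\end{thebibliography}

\end{document}
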